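# Euclidean criteria and a classification for the frequencies of parabolic Koenigs domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be the generator of the composition semigroup induced on $H^p$ by a parabolic semigroup with Koenigs domain $\Omega$. We describe the point spectrum of $\Delta$ by an explicit integral of the vertical widths of $\Omega$. For every $\Omega$, this gives the extent of the point spectrum in each direction up to an absolute factor. Under a mild condition, which cannot be omitted, it gives the interior exactly. For convex $\Omega$ we obtain a necessary and sufficient condition valid at every point. Finally, we prove that the possible point spectra are exactly the convex $F_\sigma$ subsets of the closed left half-plane that contain $0$.

## 1. Introduction

A continuous semigroup $(\varphi_t)_{t\ge0}$ of analytic self-maps of $\mathbb D$ induces a $C_0$-semigroup of composition operators $C_{\varphi_t}$ on $H^p$, $1\le p<\infty$ [3]. Let $\Delta$ be its generator. In the non-elliptic case, Siskakis [14] showed that $\lambda\in\sigma_p(\Delta|_{H^p})$ exactly when $e^{\lambda h}\in H^p$, where $h$ is the Koenigs function. Such $\lambda$ are called *frequencies* of the Koenigs domain $\Omega=h(\mathbb D)$. Betsakos [4] described them geometrically for hyperbolic semigroups and left the parabolic case open.

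Gómez-Cabello and González-Doña [12] studied parabolic domains contained in a sector of opening at most $\pi$. Let $\alpha^o,\beta^o$ and $\alpha^i,\beta^i$ be the extremal lower and upper angles of the sectors containing $\Omega$ and contained in $\Omega$, respectively. Their Theorem 3.4 states that

$$
\left\{re^{i\vartheta}:\tfrac\pi2+\alpha^o<\vartheta<\tfrac{3\pi}2-\beta^o\right\}\subseteq\sigma_p(\Delta|_{H^p})\subseteq\left\{re^{i\vartheta}:\tfrac\pi2+\alpha^i\le\vartheta\le\tfrac{3\pi}2-\beta^i\right\}.\tag{1.1}
$$

They also gave sufficient conditions for the remaining points, and determined the point spectrum up to two points for convex domains containing a sector. Kourou, Theodosiadis and Zarvalis [13] obtained corresponding inclusions, also for other spaces. Bracci, Gallardo-Gutiérrez and Yakubovich [7] studied completeness of the eigenfunctions, including logarithmic perturbations of a half-plane. More recently, Gallardo-Gutiérrez, Lindström and Mleczko [10] computed the spectrum of $C_{\varphi_t}$, and its eigenspaces off the essential spectrum, when $\Omega$ is bounded by a Lipschitz graph.

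Our aim is to close the gap between the two sectors in (1.1), without assuming that $\Omega$ lies in a sector. The paper is organized as follows.

Section 2 introduces the *depth* of a point of $\Omega$, an integral of reciprocal widths, and compares it with hyperbolic distance. The length–area arguments there and in Section 3 go back to Ahlfors [1] and Warschawski [16]. The paths we use are related to the quasi-geodesics of [6].

Section 3 contains the main results. Theorem 3.1 holds for every parabolic domain. It gives the length of the point spectrum along each ray up to an absolute factor, and so decides exactly when this length is zero or infinite. Theorem 3.2 replaces (1.1) by two inclusions that differ only in a strict or weak inequality. Its hypothesis holds for all semigroups of positive hyperbolic step and all domains containing a sector around the positive axis, and Example 3.5 shows that it cannot be dropped. Theorem 3.6 settles all convex domains, with no exceptional points. Theorem 3.8 determines which sets are point spectra.

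Section 4 transfers these results to the operators $C_{\varphi_t}$.

For non-convex domains we do not obtain an explicit Euclidean test for individual boundary points of the point spectrum. That question remains open.

### 1.1. Preliminaries

We refer to [5] and [7, Section 2] for the following facts. A Koenigs domain is a domain $\Omega\ne\mathbb C$ of the form

$$\Omega=\{x+iy:\ y\in I,\ x>\psi(y)\},$$

where $I$ is an open interval and $\psi:I\to[-\infty,\infty)$ is upper semicontinuous. Equivalently, $\Omega+t\subseteq\Omega$ for $t\ge0$. Every such domain comes from a semigroup. The semigroup is parabolic if and only if $I$ is unbounded, and then has positive hyperbolic step if and only if $I\ne\mathbb R$.

Throughout, $\Omega$ is parabolic, so it contains horizontal half-strips of every width. After a translation and a conjugation, which do not change the point spectrum, we assume that

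$$\{x>-1,\ |y|<1\}\subseteq\Omega,\qquad h(0)=0.$$

Put $\Lambda=\{\lambda:e^{\lambda h}\in H^1\}$. Then $\sigma_p(\Delta|_{H^p})=p^{-1}\Lambda$, so all proofs may be written for $p=1$. By Hölder's inequality, $\Lambda$ is convex [12, Proposition 2.7].

Let $\rho(z,w)$ be twice the hyperbolic distance of $\Omega$, and $\rho(z)=\rho(0,z)$. Thus $\rho(h(w))=\log\frac{1+|w|}{1-|w|}$. The Hardy–Stein identity [15] for a zero-free analytic function $F$ on $\mathbb D$ reads

$$\|F\|_{H^1}=|F(0)|+\frac1{2\pi}\int_{\mathbb D}\frac{|F'|^2}{|F|}\log\frac1{|w|}\,dA.$$

Hence a zero-free analytic $f$ on $\Omega$ satisfies $f\circ h\in H^1$ if and only if $\int_\Omega|f'|^2|f|^{-1}e^{-\rho}\,dA<\infty$. In particular, for $\lambda\neq0$,

$$\lambda\in\Lambda\iff\int_\Omega e^{\operatorname{Re}(\lambda z)-\rho(z)}\,dA(z)<\infty.\tag{1.2}$$

The growth estimate for $H^1$ functions [8] gives

$$\lambda\in\Lambda\ \Longrightarrow\ \sup_{z\in\Omega}\big(\operatorname{Re}(\lambda z)-\rho(z)\big)<\infty.\tag{1.3}$$

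We write $\omega$ for harmonic measure and $|J|$ for the length of an interval. Limits as $z\to\infty$ are taken in $\Omega$.

## 2. Toolbox: depth, growth, and convex sets

### 2.1. Depth and hyperbolic distance

The *section* through $z\in\Omega$ is the largest open vertical interval in $\Omega$ containing $z$. Let $\theta(z)\in(0,\infty]$ be its length. The function $t\mapsto\theta(z+t)$ is nondecreasing.

**Definition 2.1.** For $z=x+iy\in\Omega$, let

$$T(z)=\inf\{t\ge\max(0,x):\ [t,t+iy]\subset\Omega\}.$$

The *depth* of $z$ is

$$d(z)=\pi\int_0^{T(z)}\frac{dt}{\theta(t)}+\pi\int_x^{T(z)}\frac{dt}{\theta(t+iy)}.$$

We also put $D(z)=d(z)+\log(2+|z|+T(z))$.

Thus one moves right from $0$ and from $z$ until the two sections merge, and integrates the reciprocal widths along the way.

**Proposition 2.2.** *For $z\in\Omega$ we have $d(z)\le\rho(z)+\pi$ and $D(z)\le3\rho(z)+C_\Omega$.*

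*Proof.* Write $T=T(z)$. Consider the sections through $t$ for $0<t<T$, and through $t+iy$ for $x<t<T$. They are pairwise disjoint, by the definition of $T$.

Let $t+iJ$ be one of them and put $U=\{w\in\Omega:\operatorname{Re}w<t,\ \operatorname{Im}w\in J\}$. The half-lines going left from the finite endpoints of the section miss $\Omega$, so $\partial U\cap\Omega\subseteq t+iJ$. The set $U$ contains one of $0,z$. It cannot contain both, since that would give $T\le t$. Hence each section meets every path from $0$ to $z$.

Map $\Omega$ conformally onto $\{|\operatorname{Im}w|<\pi/2\}$ by $F$, with $F(0)=0$ and $F(z)=\rho(z)$. Let $Q$ be the part of this strip where $-\pi/2<\operatorname{Re}w<\rho(z)+\pi/2$. The image of each section $V$ meets $[0,\rho(z)]$ and leaves every compact subset of the strip at both ends. It therefore has length at least $\pi$ inside $Q$. By Cauchy–Schwarz,

$$\frac{\pi^2}{|V|}\le\int_{V\cap F^{-1}(Q)}|F'|^2\,|dw|.$$

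Integrating over all the sections gives $\pi d(z)\le\operatorname{area}Q=\pi(\rho(z)+\pi)$.

By Koebe's growth theorem, all points of the geodesic from $0$ to $z$ have modulus at most $|h'(0)|e^{2\rho(z)}$. This geodesic meets every section above, so $|z|+T\le2|h'(0)|e^{2\rho(z)}$. The second inequality follows. $\square$

**Proposition 2.3.** *There is an absolute constant $C$ with the following property. For each $z\in\Omega$ there is $z'\in\Omega$ with $|z'-z|\le3$ such that, for $0<\varepsilon\le1$,*

$$\rho(z')\le(1+\varepsilon)d(z)+\frac C\varepsilon\log\big(2+|z|+T(z)+d(z)\big).$$

*Proof.* For a bounded open interval $J$ with midpoint $m$, let

$$H(t,J)=\{\operatorname{Re}w>t,\ \operatorname{Im}w\in J\},\qquad c(t,J)=t+|J|+im.$$

The function $\sinh(\pi(w-t-im)/|J|)$ maps $H(t,J)$ onto the right half-plane. So if $H(t,J)\subseteq\Omega$ and $s\ge t$, then

$$\rho(c(t,J),c(s,J))\le\frac{\pi(s-t)}{|J|}+1.\tag{2.1}$$

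If $J\subseteq J'$ and $H(t,J')\subseteq\Omega$, then

$$\rho(c(t,J),c(t,J'))\le5\left(1+\log_2\frac{|J'|}{|J|}\right).\tag{2.2}$$

Indeed, when $|J'|\le2|J|$, the segment joining the two points has length at most $\sqrt5|J|/2$ and stays at distance at least $|J|/2$ from $\partial\Omega$. The density of $\rho$ is at most $2/\operatorname{dist}(\cdot,\partial\Omega)$, which gives the bound $5$. The general case follows by doubling.

Now fix $a+i\eta\in\Omega$, $b\ge a$ and $W\ge2$. For $t\ge a$, let $J_t$ be the largest open interval with $\eta\in J_t\subseteq(\eta-W,\eta+W)$ and $H(t,J_t)\subseteq\Omega$. These intervals increase, $|J_t|$ is right-continuous, and $|J_t|\ge\min(\theta(t+i\eta),W)$.

Put $t_0=a$. Let $t_{n+1}$ be the first $t>t_n$ at which $|J_t|\ge(1+\varepsilon)|J_{t_n}|$, or $b$ if that comes earlier. We reach $b$ in at most $1+\log(2W/|J_a|)/\log(1+\varepsilon)$ steps. Applying (2.1) and (2.2) at each step gives

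$$\rho(c(a,J_a),c(b,J_b))\le(1+\varepsilon)\pi\int_a^b\left(\frac1{\theta(t+i\eta)}+\frac1W\right)dt+\frac C\varepsilon\log\frac{4W}{|J_a|}.\tag{2.3}$$

Let $z=x+iy$, $T=T(z)$, $d=d(z)$, $W=2+|z|+T$ and $b=T+1$. We apply (2.3) twice, starting from $0$ and from $z+1$. Since $\theta$ increases to the right and $\theta(t)\ge2$ for $t\ge0$, the two integral terms add up to at most $(1+\varepsilon)(d+C)$.

Both final intervals contain $(-1,1)$. By (2.2), both final points are within $\rho$-distance $C\log W$ of $c(b,(-1,1))$. Likewise, the initial point of the first chain is within $C\log W$ of $c(0,(-1,1))=2$, and $\rho(2)\le4$.

For the second chain, note that $\theta(z+1)\ge1/(1+d)$. Indeed, if $T\ge x+1$, then $d\ge\pi/\theta(z+1)$. Otherwise the section through $z+1$ contains the heights $(-1,1)$. We can therefore choose $J^*\subseteq J_{x+1}$ of length $1/(1+d)$ with $y\in\overline{J^*}$. Set $z'=c(x+1,J^*)$. Then $|z'-z|\le3$, and by (2.2) the point $z'$ is within $C\log(W(1+d))$ of the initial point of this chain. Adding the estimates completes the proof. $\square$

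### 2.2. From growth to integrability

The next lemma is a converse to (1.3), up to a constant factor.

**Lemma 2.4.** *If $\operatorname{Re}(\lambda z)-\rho(z)$ is bounded above on $\Omega$, then $\lambda/8\in\Lambda$.*

*Proof.* Take $a\notin\Omega$. The half-line $a+(-\infty,0]$ misses $\Omega$, so $q(z)=1+\sqrt{z-a}$ is analytic in $\Omega$, with

$$\operatorname{Re}q>1,\qquad|q|^2\ge1+|z-a|,\qquad|q'/q|^2\le|z-a|^{-1}.$$

For $f=e^{\lambda z}q^{-6}$ we get

$$|f'|^2|f|^{-1}e^{-\rho}\le C(1+|z-a|)^{-3}(1+|z-a|^{-1}),$$

which is integrable over $\mathbb C$. Hence $f\circ h\in H^1$. Functions with positive real part belong to $H^s$ for all $s<1$ [8], so $(q\circ h)^6\in H^{1/7}$. Hölder's inequality gives $e^{\lambda h}\in H^{1/8}$, that is, $e^{\lambda h/8}\in H^1$. $\square$

### 2.3. Convex $F_\sigma$ sets

The following lemma is related to the question of which sets are domains of convergence of Laplace transforms, discussed in [2, Chapter 7].

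**Lemma 2.5.** *Let $K\subsetneq\mathbb C$ be a convex $F_\sigma$ set containing $0$. There are $z_j\in\mathbb C\setminus\mathbb R$ and $c_j\ge1$ such that the functions $f_j(\lambda)=\operatorname{Re}(\lambda z_j)-c_j$ satisfy*

$$\limsup_jf_j(\lambda)\le-1\quad(\lambda\in K),\qquad\limsup_jf_j(\lambda)\ge1\quad(\lambda\notin K).$$

*Proof.* Write $K=\bigcup_nK_n$, with $K_n$ increasing compact convex sets containing $0$. We construct a countable indexed family of real affine functions $g$, all negative at $0$, such that:

* at each point of $K$, only finitely many are nonnegative;
* at each point outside $K$, infinitely many exceed $2$.

Let $E$ be the set of extreme points of $\overline K$, which is closed since we are in the plane. The set $\mathbb C\setminus(K\cup E)$ is a countable union of compact convex sets $F_i$. To see this, note that $\mathbb C\setminus\overline K$ is open. If $K$ has empty interior, then $\overline K\setminus K\subseteq E$. Otherwise $\partial K\setminus E$ is a countable union of open line intervals, and removing $K$ from each leaves at most two intervals.

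For each pair $i\le n$, choose $g$ with $g<0$ on $K_n$ and $g>2$ on $F_i$. A point of $K_m$ can have $g\ge0$ only when $i\le n<m$. Each point of $F_i$ has $g>2$ infinitely often.

It remains to treat $E\setminus K$. For $n\ge1$ and $m\in\mathbb Z$, consider the compact set

$$E_{n,m}=\{b\in E:\ 2^m\le\operatorname{dist}(b,K_n)\le2^{m+1}\}.$$

A point $b\in E_{n,m}$ is extreme, so it lies outside the convex hull of the compact set $\overline K\cap\{|\lambda-b|=2^{m-1}\}$. Choose $g$ negative on that set, with $g(b)>2$. By convexity, every $\lambda\in\overline K$ with $g(\lambda)\ge0$ satisfies $|\lambda-b|<2^{m-1}$, and hence

$$2^{m-1}<\operatorname{dist}(\lambda,K_n)<2^{m+2}.\tag{2.4}$$

In particular $g(0)<0$. Add to our family finitely many such functions whose sets $\{g>2\}$ cover $E_{n,m}$. A given $\lambda\in K$ satisfies (2.4) for only finitely many pairs $(n,m)$. A point of $E\setminus K$ is covered for every $n$. So the family has both properties.

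Enumerate the functions $g-1$ as $\operatorname{Re}(\lambda z_j)-c_j$. Then $c_j\ge1$. Moving $z_j$ by at most $1/j$ makes it nonreal and does not change the upper limits. $\square$

## 3. Main results

### 3.1. General parabolic domains

For $\xi\in\mathbb T$, define

$$R_p(\xi)=\sup\{r\ge0:\ r\xi\in\sigma_p(\Delta|_{H^p})\},\qquad L(\xi)=\limsup_{z\to\infty}\frac{\max\{\operatorname{Re}(\xi z),0\}}{D(z)}.$$

**Theorem 3.1.** *There is an absolute constant $C_0$ such that, for every parabolic semigroup and every $\xi\in\mathbb T$,*

$$\frac1{24\,pL(\xi)}\le R_p(\xi)\le\frac{C_0}{pL(\xi)}.$$

*In particular, the ray $[0,\infty)\xi$ lies in $\sigma_p(\Delta|_{H^p})$ if and only if $L(\xi)=0$. It contains a nonzero eigenvalue if and only if $L(\xi)<\infty$.*

*Proof.* Proposition 2.3 with $\varepsilon=1$ gives $\rho(z')\le C_0D(z)$. If $r\xi\in\Lambda$ with $r>0$, then (1.3) at $z'$ gives $r\operatorname{Re}(\xi z)\le C_0D(z)+O(1)$. Since $D(z)\to\infty$, we get $rL(\xi)\le C_0$.

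Conversely, let $L(\xi)<L'<\infty$. By Proposition 2.2,

$$\operatorname{Re}(\xi z)\le L'D(z)+O(1)\le3L'\rho(z)+O(1)\qquad(z\in\Omega).$$

Lemma 2.4 gives $\xi/(24L')\in\Lambda$. The last assertions follow by convexity. $\square$

Thus $\sigma_p(\Delta|_{H^p})$ contains a given closed sector with vertex $0$ if and only if $L$ vanishes on its directions. Corollaries 3.12 and 3.14 of [12] give sufficient conditions for this.

We now remove the constant factor. For $\zeta\in\mathbb T$, let

$$\kappa(\zeta)=\liminf_{z\to\infty,\ z/|z|\to\zeta}\frac{d(z)}{|z|},$$

with $\kappa(\zeta)=\infty$ if no sequence in $\Omega$ approaches infinity in this direction. We use the condition

$$\log(1+T(z))=o\big(|z|+d(z)\big)\qquad(z\to\infty).\tag{T}$$

**Theorem 3.2.** *Let $(\varphi_t)_{t\ge0}$ be a parabolic semigroup whose Koenigs domain satisfies* (T). *Then*

$$\operatorname{int}\sigma_p(\Delta|_{H^p})=\{\lambda:\ p\operatorname{Re}(\lambda\zeta)<\kappa(\zeta)\text{ for all }\zeta\in\mathbb T\},$$

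$$\sigma_p(\Delta|_{H^p})\subseteq\{\lambda:\ p\operatorname{Re}(\lambda\zeta)\le\kappa(\zeta)\text{ for all }\zeta\in\mathbb T\}.$$

*If the first set is nonempty, the last set is the closure of the point spectrum. The inclusion $\supseteq$ in the first formula holds without* (T).

*Proof.* Put

$$B(\lambda)=\limsup_{z\to\infty}\frac{\operatorname{Re}(\lambda z)-d(z)}{|z|}.$$

By compactness of $\mathbb T$, the strict inequalities are equivalent to $B(\lambda)<0$, and the weak ones to $B(\lambda)\le0$. The set $\{B<0\}$ is open. It lies in $\Lambda$ by (1.2) and Proposition 2.2.

For the converse, suppose that for some $\eta\ge0$,

$$\operatorname{Re}(\lambda z)+\eta|z|\le\rho(z)+O(1)\qquad(z\in\Omega).\tag{3.1}$$

By (1.3), this holds with $\eta=0$ if $\lambda\in\Lambda$. If $\lambda\in\operatorname{int}\Lambda$, it holds for some $\eta>0$: apply (1.3) to $\lambda\pm2\eta$ and $\lambda\pm2i\eta$. It therefore suffices to show that (3.1) implies $B(\lambda)\le-\eta$.

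At points with $d(z)>(|\lambda|+\eta)|z|$, we have $\operatorname{Re}(\lambda z)-d(z)\le-\eta|z|$. At the remaining points, (T) makes the logarithm in Proposition 2.3 of order $o(|z|)$. There, (3.1) at $z'$ gives

$$\operatorname{Re}(\lambda z)-d(z)\le-\eta|z|+\varepsilon(|\lambda|+\eta)|z|+o(|z|).$$

Letting $\varepsilon\to0$ proves the claim.

Finally, $B$ is convex. If $B(\lambda_0)<0$ and $B(\lambda)\le0$, then $B<0$ on $[\lambda_0,\lambda)$. This gives the statement about the closure. $\square$

We have $\kappa=0$ inside the inner sector of $\Omega$ and $\kappa=\infty$ outside the outer one. These two values correspond to (1.1). The values in the intermediate directions supply the missing information.

**Proposition 3.3.** *Condition* (T) *holds in each of the following cases.*

1. *$\inf\{y:t+iy\in\Omega\}\ge-o(t)$ or $\sup\{y:t+iy\in\Omega\}\le o(t)$ as $t\to+\infty$. This includes all semigroups of positive hyperbolic step.*
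2. *$I=\mathbb R$ and $\log^+\psi(y)=o(|y|)$. This includes all domains containing a translate of a sector $\{|\arg z|<\delta\}$.*
3. *Every vertical line meets $\Omega$ in a connected set.*

*Proof.* In case 3, $T(z)\le|z|$. In case 2, $T(z)\le|z|+\max_{|s|\le|z|}\psi^+(s)$, which suffices.

In case 1, assume the first alternative and fix $\eta>0$. For $|z|<t<T(z)$, the sections through $t$ and $t+iy$ are distinct. The lower one has length at most $\eta t+|z|+C_\eta$. Integrating its reciprocal width gives

$$\log(1+T(z))\le\frac\eta\pi d(z)+\log(1+|z|)+C'_\eta.$$

Since $\eta$ is arbitrary, (T) follows. $\square$

**Example 3.4.** For $w>0$, let $\Omega=\{x>|y|-2\}\cup\{x>0,\ y\notin w\mathbb Z\}$. The inner angles are $\pi/4$ and the outer angles are $\pi/2$, so (1.1) does not decide whether the point spectrum has interior. For $x>0$ we have $d(z)=\frac\pi w(|y|-x)^++O(\log(2+|z|))$. Theorem 3.2 gives

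$$\operatorname{int}\sigma_p(\Delta|_{H^p})=\left\{\lambda:\ |\operatorname{Im}\lambda|<\min\left(-\operatorname{Re}\lambda,\frac\pi{pw}\right)\right\}.$$

The next example shows that Theorem 3.2 fails without (T). In fact, $o(|y|)$ cannot be replaced by $O(|y|)$ in Proposition 3.3(2).

**Example 3.5.** Let $R_1=10$, $R_{n+1}=e^{2R_n}$, and $P_n=\{0<x\le y-2,\ 2R_n<y<3R_n\}$. Put

$$\Omega=\Big(\{x>|y|-2\}\cup\bigcup_nP_n\Big)\setminus\bigcup_n\{x\le e^{R_n},\ y=R_n\}.$$

Then $\log^+\psi(y)\le|y|$. For $z\in P_n$ we have $T(z)=e^{R_n}$. When $3R_n<t<e^{R_n}$, the two sections in Definition 2.1 have lengths $t+2\pm R_n$. Hence $d(z)=(2\pi+o(1))R_n$, and $\kappa(i)\le2\pi/3$.

For $R_n^2<s<e^{R_n}$, the circle $|w|=s$ meets $\Omega$ in two arcs, each of length $(\pi/4+o(1))s$. Both meet every path from $0$ to $z$, since such a path must go around the slit at height $R_n$. The length–area argument of Proposition 2.2, applied to these arcs, gives $\rho(z)\ge(8-o(1))R_n$.

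Take $\lambda=-3-\frac52i$, so that $\operatorname{Re}(\lambda z)=-3x+\frac52y$. This is at most $7.5R_n$ on $P_n$, and at most $C-c|z|$ on the sector, with $c>0$. By (1.2), $\lambda\in\operatorname{int}\Lambda$. However, $\operatorname{Re}(\lambda i)=5/2>\kappa(i)$.

### 3.2. The convex case

For $r\ge1$, let $\ell(r)$ be the length of $\Omega\cap\{|z|=r\}$, and put

$$A(r)=\pi\int_1^r\frac{ds}{\ell(s)},\qquad M_\lambda(r)=\sup\{\operatorname{Re}(\lambda z):\ z\in\Omega,\ |z|\le r\}.$$

**Theorem 3.6.** *For every parabolic semigroup, $\lambda\in\sigma_p(\Delta|_{H^p})$ whenever*

$$\int_1^\infty\exp\big(pM_\lambda(r)-A(r)\big)\frac{dr}{\ell(r)}<\infty.\tag{3.2}$$

*If $\Omega$ is convex, this condition is also necessary, for every $\lambda\in\mathbb C$.*

*Proof.* Since $\ell(r)\le2\pi r$, there is a probability measure $\nu$ on $[1,\infty)$ with $\nu([r,\infty))=e^{-A(r)}$. For $p=1$, condition (3.2) says that $\int e^{M_\lambda}\,d\nu<\infty$.

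We use the Ahlfors–Beurling estimate [11, Section IV.6]. If $G\ni0$ is a Jordan domain, $r_0=\operatorname{dist}(0,\partial G)<r$, and $\ell_G(s)$ is the length of $G\cap\{|z|=s\}$, then

$$\omega(0,\partial G\cap\{|z|\ge r\},G)\le\frac8\pi\exp\left(-\pi\int_{r_0}^r\frac{ds}{\ell_G(s)}\right).$$

For $G=h(\tau\mathbb D)$, $0<\tau<1$, this harmonic measure is therefore at most $C\nu([r,\infty))$, uniformly in $\tau$ and $r\geq1$. Since $M_\lambda$ is nondecreasing,

$$\frac1{2\pi}\int_0^{2\pi}|e^{\lambda h(\tau e^{it})}|\,dt\le e^{M_\lambda(1)}+C\int e^{M_\lambda}\,d\nu.$$

This proves sufficiency.

Now let $\Omega$ be convex and $0\ne\lambda\in\Lambda$. If $\Omega$ is a half-plane, then $M_\lambda$ is bounded by [12, Theorem 2.1], and (3.2) holds. Otherwise $\Omega$ contains no line and is a Jordan domain on the sphere. The directions of the rays from $0$ contained in $\Omega$ form an interval $[-\alpha,\beta]$, with $\alpha,\beta\ge0$ and $\alpha+\beta<\pi$.

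*Step 1: the two boundary ends.* In the coordinates $X+iY=e^{-i\beta}z$, the upper end of $\partial\Omega$ is a graph $Y=b(X)$, $X\ge0$. Here $b$ is positive, concave, nondecreasing and $o(X)$. Along this graph $s=\log|z|$ increases, and $\phi_+(s)=\arg z$ decreases to $\beta$. Almost everywhere,

$$0\ge\phi_+'(s)=\frac{Xb'-b}{X+bb'}\ge-\frac bX=-\tan(\phi_+-\beta).$$

Similarly, the lower end is given by $\arg z=\phi_-(s)$, which increases to $-\alpha$.

Choose $s_0$ large. For $s\ge s_0$, the set $\Omega\cap\{|z|=e^s\}$ is the arc $\phi_-(s)<\arg z<\phi_+(s)$. The function $\Theta=\phi_+-\phi_-$ is decreasing there, and

$$|\Theta'|=|\phi_+'|+|\phi_-'|\le2\Theta.\tag{3.3}$$

*Step 2: harmonic measure of one end.* Let $\zeta(r)$ be the point of modulus $r$ on the upper end, and $\Gamma_r$ the part of that end beyond $\zeta(r)$. We claim that, for large $r$,

$$\omega(0,\Gamma_r,\Omega)\ge c\,e^{-A(r)}.\tag{3.4}$$

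Put $s_1=\log r$. Let $\chi$ equal $1$ on $[s_0,s_1]$, decrease linearly to $0$ on $[s_1,s_1+\Theta(s_1)]$, and vanish afterwards. On $\Omega\cap\{|z|>e^{s_0}\}$ define

$$v(e^{s+i\phi})=\chi(s)\frac{\phi-\phi_-(s)}{\Theta(s)}.$$

Then $|v_\phi|\le1/\Theta$ and $|v_s|\le|\chi'|+|\Theta'|/\Theta$. Consequently

$$\int|\nabla v|^2\,dA\le\int_{s_0}^{s_1+\Theta(s_1)}\left(\frac1\Theta+\frac{2\Theta'^2}\Theta+2\chi'^2\Theta\right)ds\le\frac{A(r)}\pi+C.$$

Here we used (3.3) twice. It gives $\int\Theta'^2/\Theta\le2\int|\Theta'|\le4\pi$, and also $\Theta\ge e^{-4\pi}\Theta(s_1)$ on $[s_1,s_1+\Theta(s_1)]$.

Let $\Phi$ map $\Omega$ conformally onto the upper half-plane, fixing $\infty$. It extends to a homeomorphism of the closures. Choose $\varrho_0$ such that $|\Phi|<\varrho_0$ on $\overline\Omega\cap\{|z|\le e^{s_0}\}$, and put $\varrho_1=|\Phi(\zeta(r))|$. Every semicircle $|w|=\varrho$ with $\varrho_0<\varrho<\varrho_1$ joins a boundary point where $v\circ\Phi^{-1}=0$ to one where it equals $1$. By Cauchy–Schwarz and conformal invariance of the Dirichlet integral,

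$$\frac1\pi\log\frac{\varrho_1}{\varrho_0}\le\int|\nabla v|^2\,dA.$$

Thus $\varrho_1\le Ce^{A(r)}$. The set $\Phi(\Gamma_r)$ is a half-line starting at $\pm\varrho_1$, so its harmonic measure at $\Phi(0)$ is at least $c/\varrho_1$. This proves (3.4). The same estimate holds for the lower end.

*Step 3: conclusion.* By Fatou's lemma,

$$\int_{\partial\Omega}e^{\operatorname{Re}(\lambda z)}\,\omega(0,dz,\Omega)<\infty.\tag{3.5}$$

Since $\Omega$ contains arbitrarily wide half-strips, $A(r)=o(r)$. Hence (3.4) and (3.5) force $\operatorname{Re}(\lambda e^{i\beta})\le0$ and $\operatorname{Re}(\lambda e^{-i\alpha})\le0$. If both inequalities are strict, $M_\lambda$ is bounded and we are done.

Otherwise, after a reflection in the real axis if necessary, $\operatorname{Re}(\lambda z)=|\lambda|Y$ in the coordinates of Step 1. In these coordinates $\Omega$ is invariant under translation to the right. So any point of $\Omega$ at least as high as $\zeta(r)$ lies strictly to its right, and has modulus greater than $r$. Therefore $M_\lambda(r)\le\operatorname{Re}(\lambda\zeta(r))$ for large $r$. The right-hand side is nondecreasing, so (3.4) and (3.5) give $\int e^{M_\lambda}\,d\nu<\infty$. $\square$

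**Example 3.7.** Let $\Omega=\{x>-1,\ y<b(x)\}$, where $b$ is concave and increasing, and $b(x)=\log x-c\log\log x$ for large $x$. Then $A(r)=2\log r+O(1)$. For $\mu>0$, the point $-i\mu$ is an eigenvalue if and only if

$$\int^\infty r^{p\mu-3}(\log r)^{-p\mu c}\,dr<\infty.$$

So the critical point $-2i/p$, which [12] leaves undecided, is an eigenvalue exactly when $c>1/2$.

The parabola $\{x>y^2-2\}$ contains no sector. Here $A(r)=\pi\sqrt r+O(1)$, and for real $\mu$ the point $i\mu$ is an eigenvalue exactly when $|\mu|<\pi/p$. The condition in [12, Theorem 3.13] covers $|\mu|<\pi/(2p)$.

### 3.3. All possible point spectra

**Theorem 3.8.** *Let $1\le p<\infty$. A set $K\subseteq\mathbb C$ equals $\sigma_p(\Delta|_{H^p})$ for some parabolic semigroup if and only if $K$ is a convex $F_\sigma$ set and*

$$0\in K\subseteq\{\operatorname{Re}\lambda\le0\}.$$

*Proof.* The set $\Lambda$ is convex and contains $0$. It is $F_\sigma$ because $\|e^{\lambda h}\|_{H^1}$ is a supremum of continuous functions of $\lambda$. For $t\to+\infty$ we have $T(t)=t$ and $d(t)=o(t)$. Proposition 2.3 and (1.3) then give $\operatorname{Re}\lambda\le0$ on $\Lambda$.

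Conversely, let $K$ be as stated. Take $z_j=a_j+ib_j$, $c_j$ and $f_j$ from Lemma 2.5. We build a domain with a channel ending at $N_jz_j$, at depth about $N_jc_j$, for each $j$.

*Step 1: the construction.* Let $X_0=-1$, and let $J_0$ be an open interval centred at $0$ of length $W_0=2+4|z_1|$. Suppose $X_{j-1}$ and $J_{j-1}$ are defined, with $W_{j-1}=|J_{j-1}|\ge4|z_j|$. For a large number $N_j$, put

$$F_j=\big(N_jb_j-\sqrt{N_j},\,N_jb_j+\sqrt{N_j}\big),\qquad X_j=\frac{N_jc_jW_{j-1}}\pi.$$

Let $J_j$ be the convex hull of $J_{j-1}\cup F_j$, and $W_j=|J_j|$. Since $b_j\ne0$, we can choose $N_j\ge2^j$ so large that

* $\overline{F_j}\cap\overline{J_{j-1}}=\varnothing$ and $W_j\ge4|z_{j+1}|+j$;
* $W_{j-1}$, $X_{j-1}$, $c_j$ and $|z_j|$ are all at most $\log N_j$;
* $X_j>\max(X_{j-1},N_j|z_j|+1)$.

The last requirement can be met because $c_jW_{j-1}/\pi\ge4|z_j|/\pi>|z_j|$. Define

$$\Omega=\bigcup_{j\ge0}\{x>X_j,\ y\in J_j\}\ \cup\ \bigcup_{j\ge1}\{x>N_ja_j,\ y\in F_j\}.$$

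This is a parabolic Koenigs domain. It is the union of the bounded sets $G_0=\{X_0<x\le X_1,\ y\in J_0\}$ and

$$G_j=\{X_j<x\le X_{j+1},\ y\in J_j\}\cup\{N_ja_j<x\le X_j,\ y\in F_j\},\qquad j\ge1.$$

We have $\theta(t)=W_j$ for $X_j<t\le X_{j+1}$. Moreover, $T(z)=\max(x,X_j)$ on $G_j$, $j\geq1$. For $j\ge2$ and $z\in G_j$, it follows that

$$d(z)\ge N_jc_j-\frac\pi2\log N_j+\frac{\pi(x-X_j)^+}{W_j}.\tag{3.6}$$

*Step 2: $K\subseteq\Lambda$.* Let $\lambda\in K$. Every point of $G_j$ is a translate to the right of a point within distance $\sqrt{N_j}+W_{j-1}$ of the segment $[0,N_jz_j]$. Since $\operatorname{Re}\lambda\le0$,

$$\sup_{G_j}\operatorname{Re}(\lambda z)\le N_j\max\{0,\operatorname{Re}(\lambda z_j)\}+o(N_j).$$

The integral of $e^{-\pi(x-X_j)^+/W_j}$ over $G_j$ is at most $W_j^2+4X_j\sqrt{N_j}=e^{o(N_j)}$. By (3.6),

$$\int_{G_j}e^{\operatorname{Re}(\lambda z)-d(z)}\,dA\le\exp\Big(N_j\big(\max\{-c_j,f_j(\lambda)\}+o(1)\big)\Big)\le e^{-N_j/2}$$

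for large $j$. Summing over $j$, and using Proposition 2.2 and (1.2), we obtain $\lambda\in\Lambda$.

*Step 3: $\Lambda\subseteq K$.* Let $w_j=N_jz_j+1\in G_j$. Then $T(w_j)=X_j\le N_j\log^2N_j$ and, for $j\geq2$,

$$d(w_j)\le\frac{\pi X_{j-1}}2+\frac{\pi X_j}{W_{j-1}}+\frac{\pi X_j}{\sqrt{N_j}}=N_jc_j+o(N_j).$$

Apply Proposition 2.3 with $\varepsilon=N_j^{-1/2}$. Since $c_j\le\log N_j$, we obtain points $w_j'$ with $|w_j'-w_j|\le3$ and $\rho(w_j')\le N_jc_j+o(N_j)$. Hence

$$\operatorname{Re}(\lambda w_j')-\rho(w_j')\ge N_j\big(f_j(\lambda)-o(1)\big).$$

If $\lambda\notin K$, the right-hand side is unbounded above, and (1.3) shows that $\lambda\notin\Lambda$.

Thus $\Lambda=K$. For general $p$, apply the construction to $pK$. $\square$

For example, the point spectrum can be a triangle with a vertex at $0$. It can also be the open disc $\{|\lambda+1|<1\}$ together with any $F_\sigma$ subset of its boundary circle containing $0$.

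## 4. Spectral consequences for composition operators

The operators $C_{\varphi_t}$ are injective. The spectral mapping theorem for point spectra [9] therefore gives

$$\sigma_p(C_{\varphi_t}|_{H^p})=\exp\big(t\,\sigma_p(\Delta|_{H^p})\big),\qquad t>0.$$

Theorems 3.2 and 3.6 transfer directly through this identity. We record two further consequences.

**Corollary 4.1.** *Let $t>0$ and $1\le p<\infty$.*

1. *For a parabolic semigroup, $C_{\varphi_t}$ has an eigenvalue different from $1$ on $H^p$ if and only if $L(\xi)<\infty$ for some $\xi\in\mathbb T$.*
2. *The sets $\sigma_p(C_{\varphi_t}|_{H^p})$ arising from parabolic semigroups are exactly the sets $\exp K$, where $K$ is a convex $F_\sigma$ subset of the closed left half-plane containing $0$.*

*Proof.* By Theorem 3.1 and convexity, the condition in (1) holds exactly when $\Lambda$ contains a nondegenerate segment starting at $0$. Otherwise $\Lambda=\{0\}$. This proves (1). Part (2) follows from Theorem 3.8, since the class of sets appearing there is invariant under positive dilations. $\square$

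## References

[1] L. V. Ahlfors, *Untersuchungen zur Theorie der konformen Abbildung und der ganzen Funktionen*, Acta Soc. Sci. Fenn. Nova Ser. A **1** (1930), no. 9.

[2] O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory*, Wiley, 1978.

[3] E. Berkson and H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. **25** (1978), 101–115.

[4] D. Betsakos, *On the eigenvalues of the infinitesimal generator of a semigroup of composition operators*, J. Funct. Anal. **273** (2017), 2249–2274.

[5] F. Bracci, M. D. Contreras and S. Díaz-Madrigal, *Continuous Semigroups of Holomorphic Self-maps of the Unit Disc*, Springer, 2020.

[6] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, H. Gaussier and A. Zimmer, *Asymptotic behavior of orbits of holomorphic semigroups*, arXiv:1810.07947.

[7] F. Bracci, E. A. Gallardo-Gutiérrez and D. Yakubovich, *Complete frequencies for Koenigs domains*, arXiv:2311.17470.

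[8] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[9] K.-J. Engel and R. Nagel, *A Short Course on Operator Semigroups*, Springer, 2006.

[10] E. A. Gallardo-Gutiérrez, M. Lindström and P. Mleczko, *Spectra of composition operators on Hardy spaces: towards a complete description*, arXiv:2612.36771.

[11] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[12] C. Gómez-Cabello and F. J. González-Doña, *On frequencies of parabolic Koenigs domains*, arXiv:2507.08514.

[13] M. Kourou, E. K. Theodosiadis and K. Zarvalis, *Eigenvalues for infinitesimal generators of semigroups of composition operators*, J. Funct. Anal. **291** (2026), Paper No. 111554.

[14] A. G. Siskakis, *Semigroups of composition operators and the Cesàro operator on $H^p(\mathbb D)$*, Ph.D. thesis, University of Illinois, 1985.

[15] P. Stein, *On a theorem of M. Riesz*, J. London Math. Soc. **8** (1933), 242–247.

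[16] S. E. Warschawski, *On conformal mapping of infinite strips*, Trans. Amer. Math. Soc. **51** (1942), 280–335.
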